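\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\XX}{\mathbb X}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Err}{\mathrm{Err}}

\title{Complex moments of class numbers with small fundamental unit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dousselin's asymptotic formula for $\sum h(d)^z$, taken over the positive discriminants $d\le x$ with $\varepsilon_d\le d^{1/2+\alpha}$, where $0<\alpha<1/2$. The proof needs no zero-density estimate and no contour integral. For $\Re z>-1$ it gives his whole theorem, in a wider range and with a smaller error term. On the boundary line $\Re z=-1$ it gives his error term for $|z|\le(\log x)^{2/3}\log\log x$. On the rest of that line, where the original argument has a gap, we obtain his error term only in mean square.
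\end{abstract}

\section{Introduction}

Write $\D$ for the set of non-square positive integers congruent to $0$ or $1$ modulo $4$, and $h(d)$ for the class number of primitive binary quadratic forms of discriminant $d\in\D$. The least solution of $t^2-du^2=4$ in positive integers gives the fundamental unit $\varepsilon_d=(t_d+u_d\sqrt d)/2$. With $\chi_d=(\frac d\cdot)$, Dirichlet's formula reads
\[
h(d)\log\varepsilon_d=\sqrt d\,L(1,\chi_d).
\]
The mean value of the left side was predicted by Gauss and established by Siegel \cite{Si}. That of $h(d)$ alone is the subject of a conjecture of Hooley \cite{Ho}; see Diao \cite{Di} for a recent upper bound. Hooley was led to it by counting discriminants with a small unit. In the present normalization these form the set
\[
\D_\alpha=\{d\in\D:\varepsilon_d\le d^{1/2+\alpha}\},\qquad \D_\alpha(x)=\D_\alpha\cap[1,x].
\]
Dahl \cite{Da} found fixed real moments of $h(d)$ on $\D_\alpha(x)$ under GRH. Dousselin \cite{Do}, building on \cite{GS,DL,La}, removed that hypothesis and let the exponent be complex and grow with $x$. Our purpose is to simplify the proof of his theorem.

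\subsection{The random model and the main statement}

We fix $0<\alpha<1/2$, on which implied constants may depend. We write $\sigma=\Re z$, and $\log_k$ for the $k$-fold logarithm. Let the $\XX(p)$ be independent random variables taking the values $1,-1,0$ with probabilities given by the vector
\[
\pi_p=\Bigl(\frac{(p-1)^2}{2p(p+1)},\ \frac{p-1}{2p},\ \frac2{p+1}\Bigr),
\]
and let $L(1,\XX)=\prod_p(1-\XX(p)/p)^{-1}$. Put
\[
\ee_p(z)=\bigl((1-\tfrac1p)^{-z},\,(1+\tfrac1p)^{-z},\,1\bigr),\qquad E_p(z)=\pi_p\cdot\ee_p(z),
\]
so that $E(z):=\mathbb E(L(1,\XX)^z)=\prod_pE_p(z)$. As in \cite{Do}, define
\[
\phi(z)=\sum_{p\ge3}\frac{2\log p}{(p+1)^2}\,\frac{1-(1-1/p)^{-z}}{E_p(z)}-\frac{\log2}{18}\,\frac{4\cdot2^z+5}{E_2(z)}-\frac{2\zeta'(2)}{\zeta(2)}+2\gamma .
\]
Only the product $E(z)\phi(z)$ will occur, and in it the denominators $E_p(z)$ cancel. Finally, let $I_{z,j}=\int_{1/2}^{1/2+\alpha}r^{-z}(r-\frac12)^j\dd r$ and
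\[
m_z(\xi)=\frac{E(z)}{2\zeta(2)}\,\frac{\xi^{(z-1)/2}}{(\log\xi)^z}\bigl(I_{z,1}\log^2\xi+\phi(z)I_{z,0}\log\xi\bigr).
\]

\begin{theorem}\label{main}
There is $c=c(\alpha)>0$ such that, for large $x$, uniformly for $|z|\le c\log x$ and $-1\le\sigma\le c\log x/\log_2x$,
\[
\sum_{d\in\D_\alpha(x)}h(d)^z=\int_2^xm_z(\xi)\dd\xi+\Err(z),
\]
where
\begin{align}
\Err(z)&\ll\frac{2^\sigma E(\sigma)}{\sigma+1}\,\frac{x^{(\sigma+1)/2}}{(\log x)^\sigma}\Bigl(\frac{|z|^2}{(\sigma+1)\log x}+1\Bigr)&&\text{if }\sigma>-1,\label{err1}\\
\Err(z)&\ll\log^2x+|z|^4&&\text{if }\sigma=-1.\label{err2}
\end{align}
\end{theorem}

The main theorem of \cite{Do} has the same main term. Its range is
\[
\sigma\ge-1,\qquad |z|\le\frac{(1-2\alpha)^2}{75}\,\frac{\log x}{\log_2x\log_3x},
\]
which is contained in ours for large $x$. For $\sigma>-1$ its error term is \eqref{err1} with the last $1$ replaced by $(\log_2x)^3(1+|z|/(\sigma+2))$. So Theorem~\ref{main} contains it for every $\sigma>-1$, uniformly as $\sigma\to-1$.

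\subsection{The boundary line, and what is not proved here}

For $\sigma=-1$, the bound stated in \cite{Do} is
\begin{equation}\label{stated}
\Err(z)\ll|z|(\log x)^2(\log_2x)^3 .
\end{equation}
This follows from \eqref{err2} when $|z|\le(\log x)^{2/3}\log_2x$. \emph{For larger $|z|$ on this line we do not prove \eqref{stated} pointwise.}

As far as we can see, the argument of \cite{Do} does not prove it either. Its final partial summation uses the formula for the moments of $L(1,\chi_d)$ over $d\le t$ for every $2\le t\le x$. That formula has been established only for $|z|\ll\log t/(\log_2t\log_3t)$, so the discriminants with $\log d\le|z|$ are not covered. Their total weight $\sum1/h(d)$ is of order $|z|^4$, which is the second term of \eqref{err2}. To reach \eqref{stated} one would need cancellation in $h(d)^{i\omega}$ for $\omega$ as large as about $(\log d)^{4/3}$. Even for $L(1,\chi_d)^{i\omega}$ over all fundamental discriminants, the results we know stop at $(\log d)^{1+o(1)}$; see \cite{GS,An}.

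The applications in \cite{Do} use only $\sigma>-1$. Moreover, \eqref{stated} does hold in mean square:

\begin{proposition}\label{ms}
For large $x$ and $1\le T\le\frac c3\log x$,
\[
\Bigl(\frac1T\int_T^{2T}|\Err(-1+i\omega)|^2\dd\omega\Bigr)^{1/2}\ll\log^2x+T^3\ll T\log^2x .
\]
\end{proposition}

\section{On the differences between Dousselin's proof and ours}

In \cite{Do}, the power $L(1,\chi_d)^z$ is replaced by a smoothed Dirichlet series, by means of Heath-Brown's zero-density estimate and a proposition of \cite{DL}. Each sum $\sum_d\chi_d(m)$ is evaluated by Perron's formula, and the resulting contour integrals are summed over $m$ against the divisor function $d_z(m)$. The regulator is then restored by a Stieltjes integration in $\alpha$. This demands uniformity as $\alpha\to0$ and a separate study of the transition at $\alpha\asymp1/\log x$.

We make three changes.
\begin{enumerate}
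\item We fix $u=u_d$ and sum over $u$ last. For fixed $u$ the regulator is essentially the smooth function $\log(u\sqrt d)$. Hence $\alpha$ never varies, and there is no transition to study.
\item We keep the Euler product. Once truncated, it is a periodic function of $t_d$, whose mean is given by the Chinese remainder theorem. The sum over $u$ then reduces to Dirichlet's estimate for the divisor function.
\item We truncate the Euler product by applying the large sieve to integers free of small primes. This replaces the zero-density estimate.
\end{enumerate}

Besides the class number formula and the elementary estimates of Chebyshev, Mertens and Dirichlet, the proof of Theorem~\ref{main} quotes two textbook results. One is the large sieve \cite[Ch.~27]{Dav}: for complex $a_m$,
\begin{equation}\label{LS}
\sum_{q\le Q}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Bigl|\sum_{m\le M}a_m\chi(m)\Bigr|^2\ll(M+Q^2)\sum_{m\le M}|a_m|^2 .
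\end{equation}
The other is Siegel's ineffective bound $L(1,\chi_d)\gg_\delta d^{-\delta}$ for every $\delta>0$ \cite[Theorem~11.14]{MV}. It is needed only for $\sigma<0$.

Several ingredients have earlier sources, although we prove them all. Lemma~\ref{param} is Hooley's parametrization. The densities of Lemma~\ref{local} are equivalent to computations of Raulf \cite{Ra} and Lamzouri \cite{La}, and the vectors $V_p(p^{-s})$ of Section~\ref{sec:u} are the laws of Dousselin's variables $\XX_s(p)$. Lemma~\ref{short} is a form of a result of Elliott, given in \cite[Proposition~2.2]{GS}. The proof there combines a zero-density estimate with the large sieve applied to high powers, and we borrow the second device. For related uses of the large sieve and of sifted character sums, see \cite{Ba,BGGK}. Granville and Soundararajan \cite{GS} used short Euler products to reach large moments, and Peter \cite{Pe} used approximation by periodic functions of $t$. Splitting the primes and truncating an exponential series is a standard technique; see for instance \cite{RS}.

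\section{Definitions and three lemmas}

Given $u\ge1$, put $d(t,u)=(t^2-4)/u^2$. Call $t\in\mathbb Z$ \emph{admissible} if $d(t,u)$ is an integer congruent to $0$ or $1$ modulo $4$.

\begin{lemma}\label{param}
Every $d\in\D_\alpha$ satisfies $u_d<d^\alpha$. If $u\le x^\alpha$, the $d\in\D_\alpha(x)$ with $u_d=u$ are exactly the numbers $d(t,u)$, where $t$ runs over the admissible integers of an interval $J\subset(2,\infty)$ of length
\[
|J|=u\bigl(\sqrt x-u^{1/(2\alpha)}\bigr)+O(1).
\]
\end{lemma}

\begin{proof}
Let $t\ge3$ be admissible and $d=d(t,u)$. Since $t^2-4$ is not a square, $d\in\D$. The number $\eta=(t+u\sqrt d)/2$ is a power of $\varepsilon_d$, and $\eta-\eta^{-1}=u\sqrt d$. The same identity for $\varepsilon_d$ gives
\begin{equation}\label{unit}
u_d\sqrt d<\varepsilon_d<u_d\sqrt d\,(1+1/d).
\end{equation}
Now $\eta\le d^{1/2+\alpha}$ if and only if $u\le d^\alpha-d^{-1-\alpha}$. In that case $\eta<d<\varepsilon_d^2$, so $\eta=\varepsilon_d$. The condition says that $d\ge Y$, where $Y>1$ solves $Y^\alpha-Y^{-1-\alpha}=u$. By Bernoulli's inequality,
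\[
Y>u^{1/\alpha}=Y(1-Y^{-1-2\alpha})^{1/\alpha}\ge Y-1/\alpha .
\]
We take the possibly empty interval $J=[\sqrt{Yu^2+4},\sqrt{xu^2+4}]$. Its endpoints are $u^{1+1/(2\alpha)}+O(1)$ and $u\sqrt x+O(1)$.
\end{proof}

Call $t$ \emph{$p$-admissible} if $d=d(t,u)$ is $p$-integral and, when $p=2$, is congruent to $0$ or $1$ modulo $4$. Then $\chi_d(p)$ is defined by the class of $d$ modulo $p$, or modulo $8$ when $p=2$. Both $p$-admissibility and $\chi_d(p)$ depend only on $t$ modulo a power of $p$. An integer $t$ is admissible exactly when it is $p$-admissible for all $p$.

\begin{lemma}\label{local}
Let $p^k\,\|\,u$. The densities in $\mathbb Z$ of the $p$-admissible $t$ with $\chi_d(p)=1,-1,0$ form the vector $p^{-2k}\nu_{p,k}$. Here, for odd $p$,
\[
\nu_{p,0}=\Bigl(\frac{p-3}{2p},\frac{p-1}{2p},\frac2p\Bigr),\qquad \nu_{p,k}=\Bigl(\frac{p-1}p,\frac{p-1}p,\frac2p\Bigr)\quad(k\ge1),
\]
while $\nu_{2,0}=(0,\frac12,\frac12)$, $\nu_{2,1}=(0,0,1)$, $\nu_{2,2}=(0,0,2)$, and $\nu_{2,k}=(1,1,2)$ for $k\ge3$.
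\end{lemma}

\begin{proof}
Multiplying $d$ by a square prime to $p$ changes nothing, so we may take $u=p^k$.

Let $p$ be odd. For $k=0$, note that $t^2-4$ has two roots modulo $p$ and that $\sum_{t\bmod p}(\frac{t^2-4}p)=-1$. For $k\ge1$ we need $t=\pm2+p^{2k}n$, and then $d\equiv\pm4n$ is equidistributed modulo $p$.

Let $p=2$. For $k=0$, we have $d\equiv5\pmod 8$ if $t$ is odd, and $4\mid d$ if $t$ is even. For $k\ge1$, $t$ must be even, and $4\mid t$ is excluded because then $(t^2-4)/4\equiv3\pmod4$. So $t=4r+2$ and $d=4^{2-k}r(r+1)$. If $k=1$, then $4\mid d$ for every $r$. If $k=2$, then $d$ is even, and $4\mid d$ for half of the $r$. If $k\ge3$, then $r$ or $r+1$ must equal $4^{k-2}n$ with $n\in\mathbb Z$. These $t$ have density $8\cdot4^{-k}$, and $d=4^{k-2}n^2\pm n$ runs over all classes modulo $8$ with $n$.
\end{proof}

With $v_p$ the $p$-adic valuation, define
\[
g_z(u)=\prod_p\lambda_p(z),\qquad\text{where }\lambda_p(z)=\nu_{p,v_p(u)}\cdot\ee_p(z).
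\]
For odd $p\ge|z|$ we have $(1\mp1/p)^{-z}=1\pm z/p+O((1+|z|^2)/p^2)$, and the first two coordinates of $\nu_{p,k}$ differ by at most $1/p$. Hence
\begin{equation}\label{largep}
\lambda_p(z)=\lambda_p(0)\Bigl(1+O\Bigl(\frac{1+|z|^2}{p^2}\Bigr)\Bigr)\qquad(p\ge|z|,\ p\text{ odd}).
\end{equation}
As $\lambda_p(0)=1$ for $p\nmid u$, the product converges. Clearly $|g_z(u)|\le g_\sigma(u)$. The admissible $t$ have density $g_0(u)/u^2$, and $g_0(u)$ is at most the number $\tau(u)$ of divisors of $u$.

We write $L_y(\chi)=\prod_{p\le y}(1-\chi(p)/p)^{-1}$.

\begin{lemma}\label{short}
Fix $A\ge1$, let $x$ be large and put $y=(\log x)^A$. All but $O_A(x^{50/A})$ of the primitive characters $\chi$ with conductor in $(1,x]$ satisfy
\[
L(1,\chi)=L_y(\chi)\bigl(1+O_A((\log x)^{-4})\bigr).
\]
\end{lemma}

\begin{proof}
With $P=\prod_{p\le y}p$, we have $L(1,\chi)/L_y(\chi)=\sum_{(n,P)=1}\chi(n)/n$. Put $\theta=1/\log y$. The partial sums of $\chi$ are bounded by $x$, so for every $V>0$,
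\[
\sum_{n>V}\frac{\chi(n)}n\ll\min(\log x,\,x/V)\ll(x/V)^\theta\log x .
\]
Thus the terms with $n>x^2$ contribute
\[
\sum_{m\mid P}\frac{\mu(m)\chi(m)}m\sum_{n>x^2/m}\frac{\chi(n)}n\ll x^{-\theta}\log x\prod_{p\le y}\Bigl(1+\frac ep\Bigr)\ll(\log x)^{-4}.
\]

The terms with $1<n\le x^2$ split into $O(\log x)$ sums $F(\chi)$, each supported in an interval $(N,2N]$ with $y\le N\le x^2$. Choose an integer $k$ with $x^2\le N^k\le x^4$. Then $(\log x)^k\le x^{4/A}$, and in particular $k\le\log x$. Write
\[
F(\chi)^k=\sum_{N^k<m\le(2N)^k}\frac{r(m)\chi(m)}m,\qquad r(m)\ge0,\qquad\sum_mr(m)\le(2N)^k .
\]
Every $m$ that occurs has at most $\log m/\log y$ prime factors, counted with multiplicity. So $r(m)\le k^{\log m/\log y}\le m^{1/A}\le x^{5/A}$, and \eqref{LS} gives
\[
\sum_\chi|F(\chi)|^{2k}\ll(2N)^k\cdot N^{-2k}\cdot(2N)^kx^{5/A}=4^kx^{5/A}.
\]
Therefore $|F(\chi)|>(\log x)^{-5}$ for $\ll(4\log^{10}x)^kx^{5/A}\le x^{49/A}$ characters. Discarding these for each of the sums $F$ proves the lemma.
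\end{proof}

\section{The sum $\sum_{u\le U}g_z(u)$}\label{sec:u}

\begin{proposition}\label{usum}
For all $z\in\mathbb C$ and $U\ge1$, we have $E(z)\phi(z)\ll E(\sigma)$ and
\[
\sum_{u\le U}g_z(u)=\frac{E(z)}{\zeta(2)}\int_1^U(\log v+\phi(z))\dd v+O\bigl(E(\sigma)U^{3/4}\bigr).
\]
\end{proposition}

\begin{proof}
Summing geometric series gives $(1-q)^2\sum_{k\ge0}\nu_{p,k}q^k=(1-q^2)V_p(q)$, where
\begin{align*}
V_p(q)&=\nu_{p,0}+\frac{2q}{p(1+q)}\,(1,0,-1)\qquad(p\text{ odd}),\\
V_2(q)&=\frac1{1+q}\Bigl(q^3,\ \frac{1-q}2+q^3,\ \frac{1+q}2+q^2\Bigr).
\end{align*}
Hence $\sum_ug_z(u)u^{-s}=\zeta(s)^2G(s)$ for $\Re s>1$, with
\[
G(s)=\prod_p(1-p^{-2s})\,V_p(p^{-s})\cdot\ee_p(z)=:\sum_{n\ge1}\beta(n)n^{-s}.
\]
The coordinates of $(1-q^2)V_p(q)$ are polynomials in $q$. If we replace their coefficients by absolute values and put $q=p^{-3/4}$, we get $\pi_p+O(p^{-3/2})$. The first two coordinates of $\pi_p$ are at least $1/12$, so every coordinate of $\ee_p(\sigma)$ is at most $12E_p(\sigma)$. It follows that
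\[
\sum_n|\beta(n)|n^{-3/4}\le\prod_pE_p(\sigma)\bigl(1+O(p^{-3/2})\bigr)\ll E(\sigma).
\]
In particular $G(1),G'(1)\ll E(\sigma)$.

Dirichlet's estimate implies $\sum_{n\le V}\tau(n)=\int_0^V(\log v+2\gamma)\dd v+O(V^{3/4})$ for $V\ge1$, and this is trivially true for $0<V<1$ as well. Since $g_z=\beta*\tau$, we obtain
\[
\sum_{u\le U}g_z(u)=\int_0^U\bigl(G(1)\log v+G'(1)+2\gamma G(1)\bigr)\dd v+O\bigl(E(\sigma)U^{3/4}\bigr).
\]
The part of the integral over $(0,1)$ is $O(E(\sigma))$. Finally, $V_p(1/p)=\pi_p$, and
\[
\frac{\mathrm d}{\mathrm ds}V_p(p^{-s})\Big|_{s=1}=
\begin{cases}\frac{2\log p}{(p+1)^2}\,(-1,0,1)&\text{if $p$ is odd},\\[3pt]
-\frac{\log2}{18}\,(4,0,5)&\text{if }p=2.\end{cases}
\]
So $G(1)=E(z)/\zeta(2)$ and, by the product rule, $G'(1)+2\gamma G(1)=E(z)\phi(z)/\zeta(2)$.
\end{proof}

We also note that $E(\sigma)\gg1$ for $\sigma\ge-1$. Indeed $E$ is continuous and positive on $[-1,1]$. Moreover $E_p(1)=1$ for every $p$, so $E(\sigma)\ge E(1)^\sigma=1$ for $\sigma\ge1$ by Jensen's inequality. Proposition~\ref{usum} and partial summation therefore give
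\begin{equation}\label{weights}
\sum_{u\le U}\frac{g_\sigma(u)+1}u\ll E(\sigma)\log^2(2U)\qquad(\sigma\ge-1,\ U\ge1).
\end{equation}

\section{Mean value of $L(1,\chi_d)^z$ for fixed $u$}

It is convenient to work with $L^*(d)=h(d)\log(u_d\sqrt d)/\sqrt d$. By \eqref{unit} and the class number formula,
\[
\tfrac12L(1,\chi_d)\le L^*(d)\le L(1,\chi_d),\qquad L^*(d)=L(1,\chi_d)\bigl(1+O(1/d)\bigr).
\]
For a constant $c_0>0$, let
\[
\R(x)=\{z:\ |z|\le c_0\log x,\ -1\le\sigma\le c_0\log x/\log_2x\}.
\]

\begin{proposition}\label{tsum}
If $c_0=c_0(\alpha)$ is small enough, then for large $x$, $u\le x^\alpha$ and $z\in\R(x)$,
\[
S_u(x):=\sum_{\substack{d\in\D_\alpha(x)\\u_d=u}}L^*(d)^z=\frac{g_z(u)}u\bigl(\sqrt x-u^{1/(2\alpha)}\bigr)+O\Bigl(\frac{g_\sigma(u)+1}u\,\frac{\sqrt x}{\log^3x}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $\delta=(1/2-\alpha)/10$. Since $\sqrt x/u\ge x^{10\delta}$, any error $O(x^{9\delta})$ is acceptable. Let
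\[
y=(\log x)^{50/\delta},\qquad w=\delta\log x,
\]
and let $K$ be the largest even integer with $y^K\le x^\delta$. Thus $K\asymp w/\log w$. We assume $c_0\le\delta/2$, so that $|z|\le w$ and $|\sigma|\ll K$. No implied constant below depends on $c_0$. Let $J$ be the interval of Lemma~\ref{param}, and write $d=d(t,u)$.

\medskip\noindent\emph{Step 1: truncating the Euler product.}
For $d\in\D_\alpha(x)$ we have $x^{-\delta}\ll L^*(d)\ll\log x$, the lower bound being Siegel's. By Mertens' theorem, $L_w(\chi_d)$ and $L_y(\chi_d)$ satisfy the same bounds for every admissible $t$. Hence the $z$-th powers of these three numbers are $O(x^\delta)$.

Write $d=d_0\ell^2$ with $d_0$ fundamental. A given $d_0$ arises from $O(\log x)$ values of $t\in J$, because $(t+u\ell\sqrt{d_0})/2$ is a power of $\varepsilon_{d_0}$ not exceeding $x$. So, for all but $O(x^\delta\log x)$ admissible $t\in J$, we have $d>x^\delta$ and the conclusion of Lemma~\ref{short} holds for $\chi_{d_0}$. The characters $\chi_d$ and $\chi_{d_0}$ differ at $O(\log x)$ primes, which changes $L(1,\chi)/L_y(\chi)$ by a factor $1+O((\log x)/y)$. For these $t$ we thus have $L^*(d)^z=L_y(\chi_d)^z(1+O((\log x)^{-3}))$. Consequently
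\begin{equation}\label{trunc}
S_u(x)=\Sigma(z)+O\Bigl(\frac{\Sigma(\sigma)}{\log^3x}+x^{3\delta}\Bigr),\qquad\text{where }\Sigma(z)=\sum_{\substack{t\in J\\\text{admissible}}}L_y(\chi_d)^z .
\end{equation}
It now suffices to prove the proposition with $\Sigma(z)$ in place of $S_u(x)$, because the case $z=\sigma$ then bounds the error in \eqref{trunc}.

\medskip\noindent\emph{Step 2: means over a period.}
For admissible $t\in\mathbb Z$ put
\[
B_z(t)=L_w(\chi_d)^z,\qquad R(t)=-\sum_{w<p\le y}\log\Bigl(1-\frac{\chi_d(p)}p\Bigr),
\]
and put $B_z(t)=R(t)=0$ for other $t$. Then $\Sigma(z)=\sum_{t\in J}B_ze^{zR}$ and $|B_z|=B_\sigma$. The function $R$ is real, and it is $O(1)$ by Mertens' theorem.

Let $\langle\cdot\rangle$ denote the mean of a periodic function on $\mathbb Z$. By Lemma~\ref{local} and the Chinese remainder theorem, for every $s\in\mathbb C$,
\[
u^2\langle B_ze^{sR}\rangle=\prod_{p\le w}\lambda_p(z)\prod_{w<p\le y}\lambda_p(s)\prod_{p>y}\lambda_p(0).
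\]
We apply \eqref{largep}, noting that $|\sigma|=o(w)$ and $\sum_{p>w}w^2/p^2\ll K$. This gives
\begin{equation}\label{means}
u^2\langle B_ze^{zR}\rangle=g_z(u)\bigl(1+O(w^2/y)\bigr),\qquad u^2\langle B_\sigma e^{\pm wR}\rangle\le g_\sigma(u)e^{O(K)}.
\end{equation}

\medskip\noindent\emph{Step 3: comparing the sum with the mean.}
Let $0\le k\le K$. Expanding $R^k$ writes $B_zR^k$ as a sum of at most $y^k\le x^\delta$ functions, indexed by primes $p_1,\dots,p_k\in(w,y]$. Each of them is $O(x^\delta)$, vanishes unless $t$ is admissible, and has period $8u^2m$, where
\[
m=p_1\cdots p_k\prod_{p\le w}p\le x^\delta4^w\le x^{3\delta}.
\]
There are $8mg_0(u)\ll x^{4\delta}$ admissible classes modulo $8u^2m$, and each meets $J$ in $|J|/(8u^2m)+O(1)$ integers. Hence
\begin{equation}\label{powers}
\sum_{t\in J}B_zR^k=|J|\langle B_zR^k\rangle+O(x^{6\delta})\qquad(0\le k\le K).
\end{equation}
Since $K$ is even and $\sigma R\ll K$, Taylor's formula gives
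\[
\Bigl|e^{zR}-\sum_{k<K}\frac{(zR)^k}{k!}\Bigr|\le e^{O(K)}\frac{|z|^KR^K}{K!}.
\]
We insert this in both $\Sigma(z)$ and $\langle B_ze^{zR}\rangle$. The terms with $k<K$ are matched by \eqref{powers}. The remainder in $\Sigma(z)$ is evaluated by \eqref{powers} with $(\sigma,K)$ in place of $(z,k)$. As $\sum_k|z|^k/k!\le x^\delta$ and $e^{O(K)}\ll x^\delta$, we find
\[
\Sigma(z)-|J|\langle B_ze^{zR}\rangle\ll e^{O(K)}|J|\,\frac{|z|^K}{K!}\langle B_\sigma R^K\rangle+x^{8\delta}.
\]
Now $(wR)^K/K!\le\cosh(wR)$. By the second part of \eqref{means}, the first term on the right is at most $|J|u^{-2}g_\sigma(u)(C|z|/w)^K$ for some $C=C(\alpha)\ge1$. We choose $c_0=\delta/(2C)$, so that $(C|z|/w)^K\le2^{-K}\ll(\log x)^{-3}$. The first part of \eqref{means} and the value of $|J|$ complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Take $c=c_0/4$. Fix a constant $x_*\ge e^{2/c_0}$ such that Proposition~\ref{tsum} holds for $x\ge x_*$, and put
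\[
\rho(\xi)=2^\sigma\xi^{(\sigma-1)/2}(\log\xi)^{-\sigma}.
\]

\noindent\emph{Large discriminants.}
We claim that if $x_*\le x_0\le x$ and $z\in\R(x_0)$, then
\begin{equation}\label{large}
\sum_{\substack{d\in\D_\alpha\\x_0<d\le x}}h(d)^z=\int_{x_0}^xm_z(\xi)\dd\xi+O\Bigl(E(\sigma)\int_2^x\rho(\xi)\dd\xi\Bigr).
\end{equation}
We have $h(d)^z=L^*(d)^zf(d,u_d)$, where $f(\xi,v)=\bigl(\sqrt\xi/\log(v\sqrt\xi)\bigr)^z$. Let $\xi\ge x_0$ and $1\le v\le\xi^\alpha$. Then $z\in\R(\xi)$ and $\frac12\log\xi\le\log(v\sqrt\xi)\le\log\xi$, so that
\begin{equation}\label{fbounds}
f\ll\sqrt\xi\,\rho(\xi),\qquad\frac{\partial f}{\partial\xi}\ll\frac{\rho(\xi)\log\xi}{\sqrt\xi},\qquad\frac{\partial f}{\partial v}\ll\frac{\sqrt\xi\,\rho(\xi)}v .
\end{equation}

For $u\le x^\alpha$ put $\xi_u=\max(x_0,u^{1/\alpha})$. By Proposition~\ref{tsum} and integration by parts, the terms of \eqref{large} with $u_d=u$ contribute
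\[
\int_{\xi_u}^xf(\xi,u)\dd S_u(\xi)=\frac{g_z(u)}u\int_{\xi_u}^x\frac{f(\xi,u)}{2\sqrt\xi}\dd\xi+O\Bigl(\frac{g_\sigma(u)+1}u\int_{\xi_u/2}^x\frac{\rho(\xi)}{\log^2\xi}\dd\xi\Bigr).
\]
The last integral absorbs the boundary terms $X\rho(X)/\log^3X$ at $X=\xi_u$ and $X=x$, because $\rho(\xi)\asymp\rho(X)$ on $[X-X/\log X,X]$.

We sum over $u$. A given $\xi$ occurs in the error terms only for $u\le(2\xi)^\alpha$, so by \eqref{weights} their total is $O(E(\sigma)\int_2^x\rho)$. The main terms add up to the integral over $[x_0,x]$ of
\[
\frac1{2\sqrt\xi}\sum_{u\le\xi^\alpha}g_z(u)\frac{f(\xi,u)}u=\frac{E(z)}{2\zeta(2)\sqrt\xi}\int_1^{\xi^\alpha}(\log v+\phi(z))f(\xi,v)\frac{\dd v}v+O\bigl(E(\sigma)\rho(\xi)\bigr).
\]
This equality follows from Proposition~\ref{usum} by partial summation, using \eqref{fbounds} and the convergence of $\int_1^\infty v^{3/4-2}\dd v$. The substitution $v=\xi^{r-1/2}$ turns the first term on the right into $m_z(\xi)$. This proves \eqref{large}.

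\medskip\noindent\emph{Small discriminants.}
Now let $x$ and $z$ be as in the theorem. We shall choose $x_0\in[x_*,x^{1/4}]$ with $z\in\R(x_0)$ and
\begin{equation}\label{small}
\sum_{d\in\D_\alpha(x_0)}h(d)^\sigma+\int_2^{x_0}|m_z(\xi)|\dd\xi\ll E(\sigma)(1+|z|^4)x^{(\sigma+1)/4}.
\end{equation}
Note that $m_z(\xi)\ll E(\sigma)\rho(\xi)\log^2\xi$ for $\xi\ge2$, since $I_{z,j}\ll2^\sigma$ and $E(z)\phi(z)\ll E(\sigma)$.

If $\sigma\ge0$, take $x_0=x^{1/4}$. The class number formula gives $h(d)\ll\sqrt d$. So $h(d)$ and $2\sqrt\xi/\log\xi$ are at most $x^{1/4}$ for $2\le d,\xi\le x_0$, and \eqref{small} follows.

If $-1\le\sigma<0$, take $x_0=\max(x_*,e^{|z|/c_0})$. Since $\sigma\in\R(x_*)$, we may apply \eqref{large} with $(\sigma,x_*,x_0)$ in place of $(z,x_0,x)$. The left side of \eqref{small} is therefore
\[
\ll1+\int_2^{x_0}\rho(\xi)\log^2\xi\dd\xi\ll x_0^{(\sigma+1)/2}\log^4x_0,
\]
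which again gives \eqref{small}.

\medskip\noindent\emph{Conclusion.}
Put $b=\sigma+1$. On $[x/2,x]$ we have $\rho(\xi)=\frac{\log\xi}{2\xi}(2\sqrt\xi/\log\xi)^b\ge x^{b/4-1}$, so $x^{b/4}\ll\int_2^x\rho$. Hence \eqref{large} and \eqref{small} yield
\[
\Err(z)\ll E(\sigma)\Bigl(\int_2^x\rho(\xi)\dd\xi+|z|^4x^{b/4}\Bigr).
\]
For $\sigma=-1$ this is \eqref{err2}. For $\sigma>-1$ we have
\[
\int_2^x\rho(\xi)\dd\xi\ll\frac{2^\sigma}b\,\frac{x^{b/2}}{(\log x)^\sigma}.
\]
To see this, use $\log\xi\le\log x$ if $\sigma\le0$, and $\xi^{1/4}/\log\xi\le x^{1/4}/\log x$ if $\sigma>0$. Also $|z|\le\log x$ and $(b\log x)^2\ll x^{b/5}$, so
\[
|z|^4x^{b/4}\ll\frac{|z|^2}{b^2}\,x^{9b/20}\le\frac{|z|^2}{b^2}\Bigl(\frac{\sqrt x}{\log x}\Bigr)^b .
\]
These two bounds give \eqref{err1}, and Theorem~\ref{main} is proved.\qed

\section{The mean square on the line $\Re z=-1$}

This section proves Proposition~\ref{ms} and is not needed for Theorem~\ref{main}. We use the majorant principle \cite[Ch.~7, Theorem~3]{Mo}: if $|a_n|\le A_n$ and $H>0$, then for finite sums
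\[
\int_{-H}^H\Bigl|\sum_na_nn^{i\omega}\Bigr|^2\dd\omega\le3\int_{-H}^H\Bigl|\sum_nA_nn^{i\omega}\Bigr|^2\dd\omega .
\]

\begin{proof}[Proof of Proposition~\ref{ms}]
Let $z=-1+i\omega$. For $N\ge\log x_*$, let $Z_N(\omega)$ be the sum of $h(d)^z$ over the $d\in\D_\alpha$ with $N<\log d\le2N$. After the substitution $\xi=e^v$, the integral of $m_z$ over the same range is a combination, with bounded coefficients, of $\int_N^{2N}v^je^{i\omega(v/2-\log v)}\dd v$ for $j=2,3$. The trivial bound and one integration by parts give
\begin{equation}\label{osc}
\int_{e^N}^{e^{2N}}m_z(\xi)\dd\xi\ll\frac{N^4}{1+N|\omega|}.
\end{equation}
Put $H=c_0N/2$. By \eqref{large}, $Z_N(\omega)\ll N^4/(1+N|\omega|)+N^2$ for $|\omega|\le H$, so $\int_{-H}^H|Z_N|^2\ll N^7$. The Dirichlet polynomial $Z_N$ has non-negative coefficients, so the majorant principle gives the same bound on every interval of length $2H$. Hence, for $N\ll T$, the root mean square of $Z_N$ on $[T,2T]$ is $O(N^3)$.

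Let $n\ge0$ be the least integer with $2^n\log x_*\ge3T/c_0$, and let $x_0=x_*^{2^n}$. Then $x_0\le x$, and $z\in\R(x_0)$ for $T\le\omega\le2T$. By \eqref{large}, the range above $x_0$ contributes $O(\log^2x)$ to $\Err(z)$. The range below $x_*$ contributes $O(1)$. What remains consists of the blocks $N=2^j\log x_*$ with $0\le j<n$. By \eqref{osc} and Minkowski's inequality, their contribution has root mean square $\ll\sum_NN^3\ll T^3$.
\end{proof}

\end{document}
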